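# On the unirationality of the moduli space of even spin curves of genus seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space $\mathcal S_g^+$ of curves of genus $g$ with an even theta characteristic is known to be uniruled exactly for $g\le 7$. We prove that $\mathcal S_7^+$ is unirational, using cuspidal plane septics and their contact quartics. Consequently $\mathcal S_g^+$ is unirational if and only if $g\le 7$.

## 0. Introduction and notation

A theta characteristic on a smooth curve $C$ is a square root $\theta$ of the canonical bundle. Classically, theta characteristics were studied through contact curves and symmetric determinants. The parity of $h^0(\theta)$ is constant in families ([Mu]), and the pairs $(C,\theta)$ of genus $g\ge2$ form two irreducible moduli spaces $\mathcal S_g^+$ and $\mathcal S_g^-$, both finite over $\mathcal M_g$ (see [Co]).

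The Kodaira dimension of these spaces is known in every genus. In the even case, Farkas proved in [Fa] that $\mathcal S_g^+$ is of general type for $g\ge9$. Farkas and Verra proved in [F–V1] that $\mathcal S_8^+$ has Kodaira dimension zero and that $\mathcal S_g^+$ is uniruled for $g\le7$. Their argument produces a rational curve through the general point. It leaves open whether the general even spin curve of genus $7$ can be written down in terms of free parameters.

We answer this question.

**Main Theorem.** *The moduli space $\mathcal S_7^+$ is unirational. Hence $\mathcal S_g^+$ is unirational if and only if $g\le 7$.*

The new case is $g=7$. The space $\mathcal S_g^+$ is rational for $g=2$ (a classical fact), for $g=3$ ([D–K] together with [Ka]) and for $g=4$ ([T–Z]). Carasca and Robu recently proved in [C–R] that the universal curve over $\mathcal S_5^+$ is unirational. For $g=6$ we claim no novelty (see the survey [Ve] for parametrizations in low genus), but we include a short proof in Section 1. In the odd case, unirationality was proved for $g\le8$ in [F–V2] and for $g=9$ in [F–V3]. Those proofs use the divisor of the section of $\theta$, and a general even theta characteristic has no section.

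Our proof has three steps. First we realize the general point of $\mathcal S_7^+$ as a plane septic with seven nodes and a cusp, together with a contact quartic through the nodes. The corresponding model in genus $5$, a cuspidal sextic with a contact cubic, is the one used in [C–R], where it leads to a projective bundle. In genus $7$ there are too few linear parameters, and we obtain a fibration in quartic del Pezzo surfaces. Such a surface is unirational once it has a rational point, so we need a unirational multisection.

Next we find a multisection by letting the cusp degenerate to a singularity of type $D_5$. Singular members of a family and unirational multisections play a similar role in [F–V2] and [F–V3]. Our multisection is described by spin curves of genus $5$ with a $g^1_4$, two points, and the square root of an explicit function.

Finally we parametrize these data, including the square root. To do so we write the curves of genus $5$ as discriminants of quadratic forms on vector bundles of rank two.

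Let $\mathcal S_{7,n}^+$ be the moduli space of $n$-pointed even spin curves of genus $7$. By [F–V3] it is not unirational for $n\ge3$. Our method does not decide the following.

**Main Question.** *Are $\mathcal S_{7,1}^+$ and $\mathcal S_{7,2}^+$ unirational? Is $\mathcal S_7^+$ rational?*

### Notation

The ground field is $\mathbb C$ unless another one is specified. We write $R_d$ for the space of ternary forms of degree $d$, and $\mathbb P(V)$ for the space of lines in $V$. We use divisors and line bundles interchangeably. A theta characteristic is *ineffective* if it has no nonzero section; it is then even.

Given a set $Z=\{z_1,\dots,z_7\}\subset\mathbb P^2$ and a further point $p$, we denote by $Y$ the blow up of $\mathbb P^2$ at $Z$ and by $S$ the blow up of $Y$ at $p$. The class of a line is $h$, the sum of the exceptional curves over $Z$ is $e_Z$, and the exceptional curve over $p$ is $e$. A quartic $X$ through $Z$ and its strict transform are denoted by the same letter.

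On a smooth curve $C$ we identify $H^1(\mathcal O_C)$ with $H^0(K_C)^*$. If a section $s$ of a line bundle $L$ extends to the first order deformation $\dot L\in H^1(\mathcal O_C)$, then $\dot L$ annihilates $s\cdot H^0(K_C-L)$. For this and other standard facts on curves see [A–C–G–H].

We will use the following two known results.

**(A)** Let $X\subset\mathbb P^2$ be an integral curve of degree $d$ with at most nodes. Consider the torsion free sheaves $\eta$ of rank one on $X$ with $h^0(\eta)=0$ and $\eta\cong\mathcal Hom(\eta,\omega_X)$. They are exactly the cokernels of the symmetric matrices $M\colon\mathcal O(-2)^d\to\mathcal O(-1)^d$ with $X=\{\det M=0\}$ (see [Be1], Chapter VI, and [Be2]).

**(B)** Over a field $k$ of characteristic zero, a smooth intersection of two quadrics in $\mathbb P^4$ with a $k$-rational point is unirational over $k$ (see [Ma], Chapter IV, and [C–S–S], Proposition 2.3).

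## 1. The unirationality of $\mathcal S_6^+$

A general curve $C$ of genus $6$ is the normalization $\nu\colon C\to\overline C$ of a plane sextic with four nodes in general position. We represent the nodes by fixed vectors $n_1,\dots,n_4$ with sum zero.

By (A), the ineffective theta characteristics $\theta$ on $C$ correspond, through the sheaves $\nu_*\theta$, to the symmetric $6\times6$ linear matrices $M$ defining $\overline C$ and having rank $4$ at the nodes. Giving a symmetric linear matrix $M$ is the same as giving four symmetric matrices $M(n_i)$ with sum zero.

**Main Theorem for $g=6$.** *The moduli space $\mathcal S_6^+$ is unirational.*

*Proof.* Write $M(n_i)=g_i^Tg_i$ with $g_i$ of size $4\times6$, and stack the $g_i$ into a $16\times 6$ matrix $g$. Then $g^Tg=0$, and $g$ has rank $6$ because $\det M\ne0$.

By Witt's theorem, the matrices $g$ with these two properties form one orbit of $\mathrm{SO}_{16}$, which is irreducible and unirational. Each of them defines a matrix $M$ of rank at most $4$ at the points $n_i$. The condition that $\det M$ be integral with exactly four nodes is open on the orbit. By the above, this open set is non-empty and dominates $\mathcal S_6^+$. ∎

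## 2. Plane septics with a contact quartic

### 2.1. The construction

Consider the data $b=(M,z_1,\dots,z_7,p)$, where:

- $M$ is a symmetric $4\times4$ matrix of linear forms with $f:=\det M\neq0$;
- the $z_i$ are distinct smooth points of $X:=\{f=0\}$;
- $p\notin X$.

These data form a variety which is smooth over the space of matrices, with irreducible general fibre. It is therefore irreducible. Let $\mathcal B$ be the open subset where the following two conditions hold; it is non-empty by Section 2.2.

(i) No cubic through $Z$ is singular at $p$.

(ii) The seven linear conditions $v(z_i)\in\operatorname{im}M(z_i)$ on $v\in R_2^{\,4}$ are independent.

For $b\in\mathcal B$, let $V_b$ be the space of solutions $v$ in (ii), modulo $M\cdot R_1^{\,4}$. Its dimension is $24-7-12=5$.

For a solution $v$ and a cubic $m$ consider the septic
$$F=mf-v^T\operatorname{adj}(M)\,v=f\cdot(m-v^TM^{-1}v).$$
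Near $z_i$, the matrix $M$ is congruent to $M'\oplus(\varphi)$, with $M'$ invertible and $\varphi$ a local equation of $X$. Accordingly $v=(v',v'')$ with $v''(z_i)=0$. Hence $F$ is singular at $z_i$ if and only if
$$m(z_i)=(v'^TM'^{-1}v')(z_i).\tag{2.1.1}$$

By (i), there is a unique $m$ for which $F$ is singular at $Z$ and at $p$. We call the resulting septic $F_v$. Replacing $v$ by $v+Mu$ and $m$ by $m+2u^Tv+u^TMu$ does not change $F$, so $v\mapsto F_v$ is a quadratic map on $V_b$. We denote by $C_v\in|7h-2e_Z|$ the corresponding curve on $Y$.

**Remark 2.1.2.** Let $X$ be smooth, and let $\eta$ be the ineffective theta characteristic defined by $M$. Then $V_b=H^0(\eta(3)(-Z))$. Up to a constant, $F_v$ is the unique septic singular at $Z\cup\{p\}$ whose restriction to $X$ is $v^2$. Thus the construction depends only on $(X,\eta,Z,p)$, and the curve $F_v=0$ determines $[v]\in\mathbb P(V_b)$. On $Y$ we have
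$$C_v\cdot X=2D,\qquad D:=\operatorname{div}(v)\in|\eta(3)(-Z)|.$$

Let $Q_2(v)$ be the quadratic term of $F_v$ at $p$. When it vanishes, let $Q_3(v)$ be the cubic term. For a tangent direction $\tau$ at $p$ we set
$$\Gamma_b:=\{\,Q_2(v)=0\,\}\ \subset\ \Pi_{b,\tau}:=\{\,Q_2(v)\text{ vanishes doubly at }\tau\,\}\ \subset\ \mathbb P(V_b)\cong\mathbb P^4 .$$
These schemes are cut out by three and by two quadrics respectively.

We will need the following condition on $(b,v)$.

$(*)$ *The curve $C_v$ is reduced, and it meets $X$ on $Y$ in a finite set of at least seven points.*

This condition is open, because an isolated intersection point of two curves on a smooth surface persists under deformation. For smooth $X$ it implies that $D$ consists of seven distinct points.

### 2.2. An example

**Lemma 2.2.1.** *There are $b_0\in\mathcal B$ and $v_0\in\Gamma_{b_0}$ with the following properties.*

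1. *$\Gamma_{b_0}$ is a smooth curve, and $\Pi_{b_0,\tau}$ is a smooth surface for general $\tau$.*
2. *The discriminant of $Q_3$ vanishes at $v_0$, but not identically on $\Gamma_{b_0}$.*
3. *$(b_0,v_0)$ satisfies $(*)$.*

*Proof.* We use coordinates $(t:u:w)$ and a primitive cube root of unity $\zeta$. Let $M=\operatorname{diag}(l_0,l_1,l_2,l_3)$, where
$$l_i=w-\zeta^it-\zeta^{2i}u\quad(i=0,1,2),\qquad l_3=w.$$
These lines meet in six distinct points. Let $p=(0:0:1)$. Let $Z$ consist of $z_7=(0:1:0)$ and of the two points of $l_i$ with $t^2+2\zeta^{2i}u^2=0$, for $i=0,1,2$. The configuration is invariant under $\sigma(t:u:w)=(\zeta t:u:\zeta^2w)$.

Condition (ii) holds, and the elements of $V_{b_0}$ are represented by
$$v_i=s_i(t^2+2\zeta^{2i}u^2)\quad(i=0,1,2),\qquad v_3=t(2\alpha u+\beta t).$$
In the following computations $v_0,\dots,v_3$ denote these components.

A cubic singular at $p$ has the form $wG_2(t,u)+G_3(t,u)$. Set $u=1$. The eigenspaces of $\sigma$ on such cubics are
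$$\langle w,t^2\rangle,\qquad\langle t,t^2w\rangle,\qquad\langle 1,t^3,tw\rangle.$$
At the two points of $Z$ on $l_0$ we have $t^2=-2$ and $w=1+t$. Evaluating there and at $z_7$ shows that no eigenvector vanishes on $Z$. This proves (i).

The function $\sum v_i^2/l_i$ vanishes to order $4$ at $p$. Hence $m=wQ_2+G_3$, and $G_3=Q_3$ when $Q_2=0$. At a point of $Z$ on $l_i$, equation (2.1.1) reads $m=\sum_{j\ne i}v_j^2/l_j$. Put $\rho_n=\sum_{i=0}^2\zeta^{-ni}s_i^2$. The solution is
$$Q_2=-\tfrac43\big[(\rho_0+\beta^2)+(\rho_1-\alpha^2)\,t+(\rho_2-2\alpha\beta)\,t^2\big],$$
$$G_3=-4\rho_1+\big(\tfrac83\alpha\beta-4\rho_2\big)t-\tfrac43\beta^2t^2-\big(2\rho_1+\tfrac23\alpha^2\big)t^3 .$$
Indeed, at $z_7$ both sides of the equation equal $-4\rho_1$. At the two points on $l_0$ both sides equal
$$\tfrac43\big[-\rho_0(1+t)+\rho_1(2t-1)+\rho_2(2-t)+2\alpha^2(t-1)-2\alpha\beta(t+2)+\beta^2(1-t)\big].$$
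The other four equations follow by symmetry. Composing $m$ or $\sum v_i^2/l_i$ with $\sigma$ has the same effect as multiplying by $\zeta^2$ and replacing $(s_i,\alpha,\beta)$ by $(s_{i+1},\zeta^2\alpha,\beta)$.

*Proof of 1.* The curve $\Gamma_{b_0}$ has equations
$$3s_i^2=\zeta^i\alpha^2+2\zeta^{2i}\alpha\beta-\beta^2,\qquad i=0,1,2.$$
The six roots $\alpha/\beta=\zeta^i(-1\pm\sqrt2)$ of the right hand sides are distinct. So $\Gamma_{b_0}$ is a smooth complete intersection, and in particular it is irreducible.

The discriminant of this net of quadrics is a reduced quintic, the union of three lines and a smooth conic. Evaluating $Q_2$ at $t=\tau$ gives quadrics which describe a smooth conic in the net, and the pencil defining $\Pi_{b_0,\tau}$ is the tangent line to this conic. The general quadric on the conic is nondegenerate, being proportional to
$$\sum_i(1+\zeta^{-i}\tau+\zeta^{-2i}\tau^2)s_i^2+\beta^2-2\tau^2\alpha\beta-\tau\alpha^2.$$
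So the conic is not a component of the quintic. By biduality, its general tangent line meets the quintic in five distinct points. Thus $\Pi_{b_0,\tau}$ is smooth.

*Proof of 2.* On $\Gamma_{b_0}$ we have
$$Q_3=-\tfrac43\,(3\alpha^2u^3+4\alpha\beta\,tu^2+\beta^2t^2u+2\alpha^2t^3).$$
For $\beta=0$ this cubic has distinct roots. It has a double root at the point
$$\alpha=0,\qquad\beta=1,\qquad s_0=s_1=s_2=\sqrt{-1/3},$$
which we take as the point in the statement.

*Proof of 3.* Let $F$ be the septic of this point. Its restriction to $l_i$ is $-v_i^2\prod_{j\neq i}l_j$. Hence on $Y$ the two curves meet exactly at the six nodes of $X$ and at the point of $X$ over $z_7$.

The same restrictions show that $F$ has multiplicity exactly two at $z_1,\dots,z_6$. This is also true at $z_7$, because the coefficient of $w^2$ in the expansion of $F/(l_0l_1l_2)$ there is $4\rho_0=-4$. So the curve on $Y$ contains no exceptional curve.

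Finally let $G^2$ be the largest square dividing $F$, and suppose that $G$ is not constant. Both $F$ and $G$ are eigenvectors of $\sigma$. The restriction of $G$ to $l_0$ divides $t^2+2u^2$. So $G$ vanishes at a point of $Z\cap l_0$, and hence on its orbit, which consists of three non-collinear points. Therefore $G$ is a conic through both points of $Z\cap l_0$. Its restriction to $l_3$ must be proportional to $t^2$, so we may write $G=t^2+\lambda uw$. No such conic passes through both points. Thus $F$ is reduced. ∎

### 2.3. Two families of septics

We replace $\mathcal B$ by the open set where $\Gamma_b$ is a smooth curve, and we define two irreducible varieties.

- $\mathcal W_2$ is the variety of triples $(b,\tau,v)$ such that $\Pi_{b,\tau}$ is a smooth surface and $v\in\Pi_{b,\tau}$.
- In the total space of the curves $\Gamma_b$, consider the divisor where the discriminant of $Q_3$ vanishes. Then $\mathcal W_3$ is a component of this divisor through the point $(b_0,v_0)$.

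Both varieties dominate $\mathcal B$. For $\mathcal W_3$ this holds because it has the dimension of $\mathcal B$ and its fibre over $b_0$ is finite and non-empty. By Lemma 2.2.1, the general point of each satisfies $(*)$.

**Proposition 2.3.1.** *Let $\mu\in\{2,3\}$. At a general point of $\mathcal W_\mu$, the eight points $Z\cup\{p\}$ are general. Moreover, $F_v$ defines on $S$ a general member $C$ of the hypersurface*
$$\Delta_\mu\subset|7h-2e_Z-\mu e|$$
*of curves tangent to $e$. The curve $C$ is smooth and irreducible, and $T:=e|_C$ is as follows.*

- *If $\mu=2$, then $C$ has genus $7$ and $T=2x$.*
- *If $\mu=3$, then $C$ has genus $5$ and $T=2x+y$ with $x\neq y$.*

*In both cases $h^0(\mathcal O_C(h))=3$.*

*Proof.* By (A), $\mathcal B$ dominates the $23$-dimensional variety of triples $(X,Z,p)$. Hence $S$ is a general del Pezzo surface of degree $1$.

The class of $C$ is $-2K_S+P$, where $P=h$ for $\mu=2$ and $P=h-e$ for $\mu=3$. The class $P$ is nef. So $-3K_S+P$ has square at least $21$ and degree at least $3$ on every curve. By Reider's theorem [Re], $-2K_S+P$ is very ample. Its linear system has dimension $11$ for $\mu=2$ and $8$ for $\mu=3$.

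This system embeds $e$ as a rational normal curve of degree $\mu$, and $\Delta_\mu$ is the dual variety of $e$. Thus $\Delta_\mu$ is an irreducible hypersurface, of dimension $10$ or $7$. By biduality it is different from the dual variety of $S$. So its general member is smooth and irreducible, and has the stated genus and intersection with $e$.

The class $C-h$ is either $-2K_S$ or the class $-2K_S-e$ of a $(-1)$-curve. In both cases $H^1(h-C)=0$, so $h^0(\mathcal O_C(h))=3$.

It remains to show that we obtain the general member of $\Delta_\mu$. For fixed $b$, the surfaces $\Pi_{b,\tau}$ sweep out a threefold. By Remark 2.1.2, the quadruples $(X,Z,p,C_v)$ arising from $\mathcal W_\mu$ therefore form a family of dimension at least $26=16+10$ if $\mu=2$, and at least $23=16+7$ if $\mu=3$. So it suffices to prove that forgetting $X$ is generically finite on this family.

Suppose it is not. Then we find a fixed reduced curve $C_v\subset Y$ and an analytic family of smooth quartics $X_\lambda=\{f_\lambda=0\}$ through $Z$, all arising from the construction, with $C_v\cdot X_\lambda=2D_\lambda$ and $D_\lambda$ reduced. For general $\lambda$, the derivative $\dot f$ restricts to a nonzero section of $\mathcal O_X(4)(-Z)$, where $X=X_\lambda$.

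This section vanishes at each point of $D=D_\lambda$. For a point which does not move with $\lambda$, this is clear. A point which moves is a smooth point of $C_v$, and its velocity is tangent to $C_v$, hence to $X$; so $\dot f$ vanishes there too. We obtain a nonzero section of $\mathcal O_X(4)(-Z-D)\cong\eta$, a contradiction. ∎

By adjunction, $2D=X|_C\sim K_C+(\mu-1)T$. Hence
$$\theta:=\mathcal O_C(D-x)\quad(\mu=2),\qquad\qquad\theta:=\mathcal O_C(D-T)\quad(\mu=3)$$
is a theta characteristic on $C$.

**Lemma 2.3.2.** *In both cases $\theta$ is ineffective.*

*Proof.* Since $H^1(K_S+e)=0$, the restriction
$$H^0(S,X-(\mu-2)e)\longrightarrow H^0(C,K_C+T)$$
is surjective. Now $K_C-\theta$ equals $X|_C-D-x$ if $\mu=2$, and $(X-e)|_C-D$ if $\mu=3$. So a nonzero section of it comes from a curve in $|4h-e_Z|$ which contains $D$ and passes through $p$.

The restriction of its equation to $X$ is a section of $\mathcal O_X(4)(-Z-D)\cong\eta$, hence it is zero. So the curve is $X$. This is impossible, since $p\notin X$. ∎

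## 3. The moduli of the two families

### 3.1. The case $\mu=2$

**Proposition 3.1.1.** *The map $\mathcal W_2\dashrightarrow\mathcal S_7^+$ given by $(C,\theta)$ is dominant.*

*Proof.* Since $\mathcal S_7^+$ is irreducible and finite over $\mathcal M_7$, it is enough to show that $C$ has general moduli.

Put $L=\mathcal O_C(h)$. The series $|L|$ is complete, so by Proposition 2.3.1 the triples $(C,L,x)$ depend on $26-8=18$ moduli. It therefore suffices to show that a first order deformation $(\dot L,\dot x)$ inside this family, with $C$ fixed, is zero. Here $\dot x\in H^1(\mathcal O_C)$ is the derivative of $\mathcal O_C(x)$.

We have $H^0(K_C)=H^0(S,h-K_S)$, a space of dimension $7$. Each point $z\in S$ gives a linear form $\operatorname{ev}_z$ on it, defined up to a scalar, and $\dot x$ is a multiple of $\operatorname{ev}_x$.

The form $\dot L$ annihilates $H^0(h)\cdot H^0(-K_S)$. This subspace has dimension $6$, because two coprime cubics have no linear syzygy. Hence $\dot L$ is a multiple of $\operatorname{ev}_o$, where $o$ is the base point of $|-K_S|$.

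The pencil $|h-e|$ cuts out sections of $L-2x$, and these also deform. So $\dot L-2\dot x$ annihilates
$$U:=H^0(h-e)\cdot H^0(3h-e_Z).$$
The net $|3h-e_Z|$ has no base points. The pencil $|h-e|$ separates $o$ from the general point $x$ of $e$. Thus $\operatorname{ev}_o$ and $\operatorname{ev}_x$ are linearly independent on $U$, and $\dot L=\dot x=0$. ∎

### 3.2. The case $\mu=3$

Let $\mathcal E$ be the moduli space of quintuples $(C,\theta,A,x,y)$, where $C$ is a general curve of genus $5$, $\theta$ is an even theta characteristic, $A\in W^1_4(C)$ and $x,y\in C$. Since $W^1_4(C)$ is an irreducible curve, $\mathcal E$ is irreducible of dimension $15$.

A general point of $\mathcal W_3$ gives a quintuple with $A:=\mathcal O_C(h-e)$.

**Proposition 3.2.1.** *This defines a dominant map $\mathcal W_3\dashrightarrow\mathcal E$.*

*Proof.* By Proposition 2.3.1, the plane septics depend on $23-8=15$ moduli. Each of them is recovered from $(C,A,x,y)$ through the complete series $|A+2x+y|$. The covers of $\mathbb P^1$ of degree $4$ and genus $5$ form an irreducible family with $13$ moduli. Hence $(C,A,x,y)$ is general. Finally, $\theta$ is even by Lemma 2.3.2. ∎

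We now determine a field over which the contact quartic can be recovered from the quintuple.

Let $k$ be an extension of $\mathbb C$. Let $(C,\theta,A,x,y)$, together with an isomorphism $\theta^{2}\cong K_C$, be defined over $k$. We assume that the quintuple is *generic*, i.e. that its moduli point is the generic point of $\mathcal E$.

Put $A'=K_C-A$. Choose bases $a_0,a_1$ of $H^0(A)$ and $a_0',a_1'$ of $H^0(A')$ such that the differential $a_0a_0'$ vanishes neither at $x$ nor at $y$. Set $t=a_1/a_0$ and $t'=a_1'/a_0'$. The value of $a_0a_0'$ at $x$ is $c_x$ times the square of a generator of the fibre of $\theta$, for some $c_x\in k^*$. Define $c_y$ in the same way, and put
$$\delta:=c_xc_y\,\big(t(x)-t(y)\big)\big(t'(x)-t'(y)\big)\,\frac{dt'}{dt}(x)\ \in\ k^*/k^{*2}.$$

**Lemma 3.2.2.** *Assume that $\delta$ is a square. Let $\Omega\supset k$ be algebraically closed. Let $(b,v)\in\mathcal W_3(\Omega)$ lie over the generic point of $\mathcal W_3$ and induce the given quintuple. Then, after a projectivity, the quartic $X$, the point $p$ and the divisors $Z$ and $D$ on $X$ are defined over $k$.*

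*Proof.* Take as coordinates a $k$-basis of $H^0(A+T)$. Then the septic, its triple point $p$ and the set $Z$ of its other singular points are defined over $k$. Moreover, $X$ is the only curve in $|4h-e_Z|$ which cuts $2D$ on $C$. So it suffices to show that $D$ is defined over $k$.

Let $s\in H^0(\theta+T)\otimes\Omega$ have divisor $D$. Then $s^2$ is the restriction of $f$, up to a scalar.

Choose a line $r$, and a cubic $r'$ through $Z$, neither passing through $p$. They restrict to sections of $A+T$ and $A'+T$. Some quartic $f-c\,rr'$ with $c\ne0$ passes through $p$. Hence $s^2$ and $rr'$ are proportional on the scheme $T$.

The differentials $ra_0'$ and $t'ra_0'=ra_1'$ have poles only on $T$, so each has residue sum zero. These two conditions determine the polar part of $ra_0'$ up to a scalar. As $t'$ is unramified at $x$ and $y$, the polar part along $T$ of
$$\psi':=\frac{dt'}{(t'-t'(x))^2\,(t'-t'(y))}$$
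satisfies both. In the same way, the polar part of $r'a_0$ is proportional to that of the form $\psi$ obtained from $\psi'$ by replacing $t'$ with $t$. Consequently
$$s^2a_0a_0'\ \text{ is proportional to }\ \psi\psi'\ \text{ in }\ H^0\big((2K_C+2T)|_T\big)\otimes\Omega .$$

In the local parameter $t-t(y)$, the leading coefficient of $\psi\psi'$ at $y$ is
$$\big(t(x)-t(y)\big)^{-2}\big(t'(x)-t'(y)\big)^{-2}.$$
In the local parameter $t-t(x)$, its leading coefficient at $x$ is the inverse of
$$\big(t(x)-t(y)\big)\big(t'(x)-t'(y)\big)\frac{dt'}{dt}(x).$$
Since $\delta$ is a square, the section $c_y\psi\psi'/(a_0a_0')$ of $(\theta+T)^{\otimes2}|_T$ is a square over $k$ at both $x$ and $y$. By Hensel's lemma it equals $s_0^2$ for some $s_0\in H^0((\theta+T)|_T)$.

Therefore $s|_T$ is proportional to $s_0$, possibly after changing the sign of $s_0$ at $y$. Finally, the restriction $H^0(\theta+T)\to H^0((\theta+T)|_T)$ is bijective, because $\theta$ has no cohomology. So $s$ is proportional to a section defined over $k$. ∎

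## 4. A parametrization in genus five

In this section we construct a generic quintuple with $\delta$ a square over a purely transcendental extension of $\mathbb C$.

### 4.1. Quadratic forms on bundles of rank two

Let $H_1,H_2$ be the rulings of $\mathbb P^1\times\mathbb P^1$, of classes $(1,0)$ and $(0,1)$. Consider the vector bundles $E$ given by
$$0\to\mathcal O(-1,-1)^2\to\mathcal O(-1,0)^2\oplus\mathcal O(0,-1)^2\to E\to0.\tag{4.1.1}$$
They have trivial determinant and no cohomology. One of them is
$$E_0:=\mathcal O(1,-1)\oplus\mathcal O(-1,1).$$
We identify $S^2E$ with the bundle of traceless endomorphisms of $E$.

Let $\Sigma$ be the quartic del Pezzo surface obtained by blowing up four general points of $\mathbb P^1\times\mathbb P^1$. We write $K=K_\Sigma$, and we denote the pullback of $E$ to $\Sigma$ again by $E$.

Let $q\in H^0(S^2E(-K))$ be such that $C:=\{\det q=0\}\in|-2K|$ is smooth. Then $C$ has genus $5$ and $K_C=-K|_C$. The section $q$ has rank one at each point of $C$, and the cokernel $\theta$ of $q\colon E(K)\to E$ is a line bundle on $C$.

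The image of $q|_C$ is the line subbundle $\theta^{-1}\subset E|_C$. So $q|_C$ trivializes $\theta^{-2}\otimes K_C$, and $\theta$ is a theta characteristic. It is ineffective, because $E$ and, by Serre duality, $E(K)$ have no cohomology.

The classes $H_i$ and $-K-H_i$ are pencils of conics on $\Sigma$, and they cut complete pencils of degree $4$ on $C$. We put $A:=\mathcal O_C(H_1)$.

**Lemma 4.1.2.** *Let $\Sigma$, $E$ and $x,y\in\Sigma$ be general. Then $h^0(S^2E(-K))=7$, and evaluation at $x$ and $y$ is surjective. Its kernel is spanned by a section $q_0$ with nonzero differential at $x$.*

*Proof.* We work on $\mathbb P^1\times\mathbb P^1$. The symmetric square of (4.1.1) gives a resolution
$$0\to\mathcal O(-1,-1)\to\mathcal O(-1,0)^4\oplus\mathcal O(0,-1)^4\to\mathcal O(-1,1)^3\oplus\mathcal O^4\oplus\mathcal O(1,-1)^3\to S^2E(1,1)\to0 .$$
Hence $S^2E(1,1)$ has $h^0=4$ and $h^1=0$.

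The map $\mathcal O(-1,0)^2\to E$ is an isomorphism outside two members of $|H_1|$. Likewise $\mathcal O(0,-1)^2\to E$ is an isomorphism outside two members of $|H_2|$. So $E$ is trivial on the general line of each ruling. Moreover, the four sections generate $S^2E(1,1)$ at a general point $z$. Let $\phi$ span the sections vanishing at $z$.

Take general lines $R\in|H_1|$ and $R'\in|H_2|$. Then
$$S^2E(2,2)|_R\cong\mathcal O(2)^3,\qquad S^2E(1,2)|_{R'}\cong\mathcal O(1)^3,$$
so $h^0(S^2E(2,2))=4+6+9=19$.

A section vanishing at three general points of $R$, at two general points of $R'$ and at $z$ must be a multiple of $RR'\phi$. Thus these six points impose $18$ independent conditions, and the remaining section has nonzero differential at the points on $R$. Both properties are open, so they hold for six general points. We take four of them as the centres of the blow up. ∎

We have $S^2E_0(-K)=\mathcal O(-K+2H_1-2H_2)\oplus\mathcal O(-K)\oplus\mathcal O(-K-2H_1+2H_2)$. The first and last summands have one section each, say $\xi$ and $\xi'$. Each of these vanishes on the four lines of one ruling through the centres. So $S^2E_0(-K)$ has seven sections and no higher cohomology.

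Let $\mathcal I$ be the variety parametrizing the four centres, the matrix in (4.1.1) and the section $q$, subject to the conditions that $S^2E(-K)$ has no higher cohomology and that $C$ is smooth. It is an open subset of a vector bundle of rank $7$, so it is smooth and irreducible.

### 4.2. The moduli of the construction

**Lemma 4.2.1.** *For fixed $\Sigma$, the differential of the map $(E,q)\mapsto C\in|-2K|\cong\mathbb P^{12}$ has rank at least $11$ at every point with $E=E_0$.*

*Proof.* We have $H^1(E_0(1,0))=H^1(E_0(0,1))=0$. So every first order deformation of $E_0$ comes from varying the matrix in (4.1.1). The first order deformations of $(E,q)$ form the space $\mathbb H^1$ of the complex $[q,\cdot]\colon S^2E\to S^2E(-K)$, placed in degrees $0$ and $1$.

Since $q$ vanishes nowhere, the Koszul complex
$$0\to\mathcal O(K)\xrightarrow{\ q\ }S^2E\xrightarrow{[q,\cdot]}S^2E(-K)\xrightarrow{\operatorname{tr}(q\,\cdot)}\mathcal O(-2K)\to0$$
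is exact. Its last map is the derivative of the determinant, up to sign. So the cokernel of $\mathbb H^1\to H^0(-2K)$ embeds in $H^2(K)\cong\mathbb C$. ∎

**Proposition 4.2.2.** *At a general point of $\mathcal I$, the pair $(C,A)$ is a general curve of genus $5$ with a general $g^1_4$.*

*Proof.* We compute the differential at the point
$$E=E_0,\qquad q=\begin{pmatrix}\gamma&\xi\\ \xi'&-\gamma\end{pmatrix},$$
where $\gamma\in H^0(-K)$ is general. The curve $C=\{\gamma^2+\xi\xi'=0\}$ is smooth by Bertini's theorem, since $\xi\xi'=0$ is smooth where $\gamma$ vanishes. Its image in $\mathbb P^1\times\mathbb P^1$ has ordinary nodes at the four centres.

Modulo automorphisms of $\mathbb P^1\times\mathbb P^1$, the pairs $(\Sigma,C)$ depend on $2+12$ parameters. By Lemma 4.2.1, the tangent space of $\mathcal I$ maps onto a subspace of dimension at least $13$ of their tangent space. The pairs $(C,A)$ have $13$ moduli. So it suffices to prove that a tangent vector of $\mathcal I$ which deforms $(C,A)$ trivially also deforms $(\Sigma,C)$ trivially.

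Take such a vector. Let $\dot B\in H^1(\mathcal O_C)$ be the induced deformation of $B:=\mathcal O_C(H_2)$, and let $\kappa\in H^1(S^2E|_C)$ be that of $E|_C$. The diagonal entries of $\kappa$ are $-\dot B$ and $\dot B$. Its off-diagonal entries come from the deformation of $E$, so they are restrictions of cohomology classes on $\Sigma$.

The line subbundle $\theta^{-1}\subset E|_C$ deforms together with $q$. Hence $\kappa$ is represented by a cocycle preserving it. Since $q|_C$ is nilpotent with image $\theta^{-1}$, we get
$$\operatorname{tr}(\kappa q)=0\quad\text{in }H^1(K_C).$$
The off-diagonal entries contribute nothing to this trace, because $H^1(\Sigma,-K)=0$. Therefore $\dot B$ annihilates $\gamma\in H^0(-K)=H^0(K_C)$.

The sections of $B$ deform, so $\dot B$ also annihilates $H^0(H_2)\cdot H^0(-K-H_2)$. This is a hyperplane of $H^0(-K)$, and it does not contain the general element $\gamma$. Thus $\dot B=0$.

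Both pencils are complete. So the map $C\to\mathbb P^1\times\mathbb P^1$ is deformed trivially, up to automorphisms of the target. The velocity of each centre is then tangent to both branches of the node, so it is zero. Hence $(\Sigma,C)$ is deformed trivially. ∎

### 4.3. The square root

**Proposition 4.3.1.** *There are a finitely generated purely transcendental extension $k$ of $\mathbb C$ and a generic quintuple $(C,\theta,A,x,y)$ over $k$ for which $\delta$ is a square.*

*Proof.* Let $\mathcal I_2$ parametrize a point of $\mathcal I$ together with two points $x,y\in C$. It is irreducible, and it dominates $\mathcal E$ by Proposition 4.2.2.

For fixed general $(\Sigma,E)$, the curves $C$ move in a family of dimension at least $5$, because this is so for $E_0$. Hence two general points of $\Sigma$ lie on one of them. By Lemma 4.1.2, the sections $q$ of rank one at two such points form an irreducible variety. So its general element defines a point of $\mathcal I_2$, and we obtain a dense subset of $\mathcal I_2$ in this way.

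Let $k_0$ be the function field of the rational variety which parametrizes the four centres, the matrix in (4.1.1), two points $x,y\in\Sigma$ and two vectors $u_x\in E_x$, $u_y\in E_y$. From now on we work over $k_0$.

Choose bases $a_0,a_1$ of $H^0(H_1)$ and $a_0',a_1'$ of $H^0(-K-H_1)$, with $a_0a_0'$ nonzero at $x$ and $y$. The functions $t=a_1/a_0$ and $t'=a_1'/a_0'$ define a map of degree two to $\mathbb P^1\times\mathbb P^1$. So they are local coordinates at $x$.

Let $W$ be the space of sections $q$ such that
$$q(x)=c_x\,u_x^2\,a_0a_0'(x),\qquad q(y)=c_y\,u_y^2\,a_0a_0'(y)$$
for some scalars $c_x,c_y$. By Lemma 4.1.2, $W$ has dimension $3$, and $c_x,c_y$ are independent linear forms on it with common kernel $\langle q_0\rangle$.

The generic point of $\mathbb P(W)$ defines a generic quintuple. The isomorphism $\theta^2\cong K_C$ is given by $q$. Hence, modulo squares, $c_x$ and $c_y$ are the quantities so named in Section 3.2.

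Let $\varepsilon$ be a nowhere vanishing local section of $E^*$ with $\varepsilon(u_x)=0$. For $q\in W$, the function $\langle q,\varepsilon^2\rangle/(a_0a_0')$ vanishes at $x$. Write its differential at $x$ as
$$\ell_1(q)\,dt+\ell_2(q)\,dt',$$
where $\ell_1,\ell_2$ are linear forms on $W$. Up to a constant factor, the differential of $\det q$ at $x$ is $c_x$ times this covector. So on $C$ we have $(dt'/dt)(x)=-\ell_1/\ell_2$. Both forms are nonzero, since the quintuple is generic. Thus
$$\delta\equiv\delta_0\,c_xc_y\,\ell_1\ell_2\quad\text{modulo squares, for some }\delta_0\in k_0^* .$$

The differential of $q_0$ at $x$ is nonzero and $u_x$ is generic. So $\ell_1$ and $\ell_2$ do not both vanish at $q_0$. By symmetry we may assume $\ell_1(q_0)\ne0$. Then $c_x,c_y$ are coordinates on the affine plane $\{\ell_1=1\}\subset W$, and $\ell_2$ is a nonzero polynomial of degree at most one in them.

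Let $k$ be the function field of the irreducible surface
$$z^2=\delta_0\,c_xc_y\,\ell_2(c_x,c_y).$$
Over $k$ we have a generic quintuple with $\delta$ a square. The substitution $c_y=\lambda c_x$, $z=\nu c_x$ turns the equation into
$$\nu^2=\delta_0\,\lambda\,\ell_2(c_x,\lambda c_x).$$
This is linear in $c_x$ if $\ell_2$ is not constant, and linear in $\lambda$ otherwise. So $k$ is purely transcendental over $k_0$, and hence over $\mathbb C$. ∎

## 5. The unirationality of $\mathcal S_7^+$

**Main Theorem for $g=7$.** *The moduli space $\mathcal S_7^+$ is unirational.*

*Proof.* Take the field $k$ and the quintuple of Proposition 4.3.1. By Proposition 3.2.1, over some algebraically closed field $\Omega\supset k$ this quintuple is induced by a point $(b,v)\in\mathcal W_3(\Omega)$ lying over the generic point of $\mathcal W_3$. Since $\mathcal W_3$ dominates $\mathcal B$, the point $b$ lies over the generic point of $\mathcal B$.

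By Lemma 3.2.2, in suitable coordinates $X$, $Z$, $D$ and $p$ are defined over $k$. Then so is $\eta=\mathcal O_X(Z+D)(-3)$. By Remark 2.1.2, the space $V_b=H^0(\mathcal O_X(D))$ and the quadratic map $Q_2$ are defined over $k$ as well. The point $v\in\Gamma_b$ corresponds to the divisor $D$, so it is $k$-rational.

Let $\tau$ be an indeterminate. Then $\Pi:=\Pi_{b,\tau}$ is an intersection of two quadrics in $\mathbb P^4$ over $k(\tau)$. It is smooth by Lemma 2.2.1, and it contains the rational point $v$. By (B), its function field $k'$ is contained in a finitely generated purely transcendental extension of $k(\tau)$. Hence $k'$ is the function field of a unirational complex variety.

The construction of Section 2.3, applied to the generic point of $\Pi$, gives an even spin curve of genus $7$ over $k'$. After extending scalars to $\Omega$, that point lies over the generic point of $\mathcal W_2$. By Proposition 3.1.1, the moduli map $\operatorname{Spec}k'\to\mathcal S_7^+$ is therefore dominant. ∎

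Together with Section 1 and the results for $g\le5$ quoted in the introduction, this shows that $\mathcal S_g^+$ is unirational for $g\le 7$. For $g\ge8$ its Kodaira dimension is non-negative by [Fa] and [F–V1], so it is not unirational. This completes the proof of the Main Theorem.
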